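\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\id}{\gamma^{\mathrm{ID}}}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\gc}{\gamma_{\C}}
\newcommand{\pc}{\pi_{\C}}
\newcommand{\ord}{\mathrm{ord}_{\C}}

\title{A trichotomy for identifying codes in hereditary classes of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An identifying code of a graph is a set of vertices that meets the closed neighbourhoods in pairwise distinct non-empty sets. For a hereditary class $\C$, let $\gc(n)$ be the smallest size of an identifying code of an $n$-vertex graph of $\C$. Bousquet, Lagoutte, Li, Parreau and Thomass\'e proved that $\gc(n)$ is either at most $2\lceil\log_2(n+1)\rceil$ or at least a positive power of $n$, depending on the VC-dimension of $\C$. We show that there are in fact three cases, and we give the optimal bound in each.

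If $\C$ contains one of five explicit classes, then $\gc(n)=\lceil\log_2(n+1)\rceil$ for every $n$. Every other class of infinite VC-dimension, for instance that of claw-free graphs, satisfies $\gc(n)=\log_2n+\log_2\log_2n+O(1)$, and we describe the bounded term by a formula with finitely many parameters. In finite VC-dimension $d$, the neighbourhood complexity determines $\gc$ within a factor $2$, and $\gc(n)$ is either $\Theta(n^{1/d})$ or $\Omega(n^{1/d+\varepsilon})$. Finally, we prove that among regular growth rates there is no further gap.
\end{abstract}

\noindent\textbf{Key words.} Identifying code, hereditary class, VC-dimension, neighbourhood complexity

\noindent\textbf{AMS subject classifications.} 05C69, 05C35, 05D05

\section{Introduction}

Let $G$ be a finite simple graph and let $N[v]$ be the closed neighbourhood of a vertex $v$. The \emph{trace} of $v$ on a set $X\subseteq V(G)$ is $N[v]\cap X$, and we say that $X$ \emph{carries} this trace. The set $X$ is an \emph{identifying code} if the vertices of $G$ have non-empty and pairwise distinct traces on it. The notion is due to Karpovsky, Chakrabarty and Levitin~\cite{KCL}. Vertices with equal closed neighbourhoods are \emph{twins}. The graphs that have an identifying code are the twin-free ones, and $\id(G)$ denotes the minimum size of such a code.

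A class of graphs is \emph{hereditary} if it is closed under induced subgraphs. Throughout the paper, $\C$ is a hereditary class containing arbitrarily large twin-free graphs. It then contains twin-free graphs of every order (Lemma~\ref{lem:basic}), and we set
\[
\gc(n)=\min\{\id(G): G\in\C \text{ is twin-free and has $n$ vertices}\}.
\]
Thus $\gc$ is the best lower bound on the size of identifying codes that is valid in $\C$. Our purpose is to determine it. Logarithms are in base $2$.

\subsection{Previous work}

Counting traces gives $\gc(n)\ge\lceil\log(n+1)\rceil$~\cite{KCL}. Moncel~\cite{Mon} described the graphs attaining this bound, and Chakraborty and Wagler~\cite{CW} treated related types of codes. Much larger bounds hold in some classes. The order of $\gc(n)$ is $\sqrt n$ for line graphs~\cite{FGNPV} and for interval graphs, and it is $n$ for cographs~\cite{FMNPV}. On the other hand, a co-bipartite example with a code of size about $2\log n$ shows that the order is logarithmic for claw-free graphs~\cite{FGNPV}.

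Bousquet, Lagoutte, Li, Parreau and Thomass\'e~\cite{BLLPT} explained this contrast. A set of vertices is \emph{shattered} if it carries all of its subsets as traces. The \emph{VC-dimension} of $\C$ is the supremum of the sizes of the shattered sets in its graphs. The dichotomy theorem of~\cite{BLLPT} gives $\gc(n)\le2\lceil\log(n+1)\rceil$ when the VC-dimension is infinite, and $\gc(n)\ge(n-1)^{1/d}$ when it equals $d$. The same paper proves that a hereditary class of infinite VC-dimension contains all bipartite graphs, all split graphs or all co-bipartite graphs; see also Lozin~\cite{Loz}.

Later bounds concern classes of finite VC-dimension. They often go through the \emph{neighbourhood complexity} $\pc(k)$, which we define as the largest number of non-empty traces carried by a set of at most $k$ vertices in a graph of $\C$. An upper bound on $\pc$ yields a lower bound on $\gc$; see~\cite{BeFLP,BoFLP} for recent examples. For set systems, the corresponding quantity is the shatter function. Non-integer growth exponents for it go back to Assouad~\cite{Ass}, and Bukh and Goaoc~\cite{BG} studied how one of its values constrains the others.

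\subsection{Our results}

We replace the dichotomy of~\cite{BLLPT} by a trichotomy, stated in Section~\ref{sec:tri} and summarised in Table~\ref{tab:results}. We do not consider the approximation questions of~\cite{BLLPT}.

\paragraph{Five extremal classes.}
For $\diamond\in\{=,\ne,<\}$, let $J_\diamond(h)$ be the graph formed by two disjoint cliques $\{a_1,\dots,a_h\}$ and $\{b_1,\dots,b_h\}$, where $a_ib_j$ is an edge if and only if $i\diamond j$. Let $\T_\diamond$ be the class of graphs $G$ having a clique $Y$, possibly empty, such that $G-Y$ is an induced subgraph of some $J_\diamond(h)$. We call \emph{extremal} the five classes
\[
\text{bipartite graphs},\qquad\text{split graphs},\qquad\T_=,\qquad\T_{\ne},\qquad\T_<.
\]
In Section~\ref{sec:five} we show that a class containing one of them attains the counting bound for every $n$.

\paragraph{A new jump.}
Our main result, proved in Section~\ref{sec:middle}, is that all the other classes of infinite VC-dimension behave alike: they satisfy $\gc(n)=\log n+\log\log n+O(1)$. So the difference $\gc(n)-\lceil\log(n+1)\rceil$ is either identically zero or at least $\log\log n-O(1)$. We also determine the bounded term, except when one of finitely many expressions is very close to an integer.

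\paragraph{Finite VC-dimension.}
Let $\nu_\C(n)=\min\{k:\pc(k)\ge n\}$. In Section~\ref{sec:finite} we observe that $\nu_\C$ determines $\gc$ within a factor $2$. We deduce that the exponent $1/d$ of~\cite{BLLPT} is either the right one or can be strictly increased. We then list the regular growth rates that occur in each VC-dimension. We do not characterise the irregular ones, but we show that they obey additional constraints.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
The class $\C$ contains & Bound of \cite{BLLPT} & Value of $\gc(n)$\\
\hline\hline
an extremal class & $\le2\lceil\log(n+1)\rceil$ & $\lceil\log(n+1)\rceil$\\ \hline
none, but all co-bipartite graphs & $\le2\lceil\log(n+1)\rceil$ & $\log n+\log\log n+O(1)$\\ \hline
none of these six classes & $\ge(n-1)^{1/d}$ & $\Theta(\nu_\C(n))$\\ \hline
\end{tabular}
\caption{The three cases.}
\label{tab:results}
\end{table}

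\section{Trichotomy for lower bounds}\label{sec:tri}

We begin with two classical tools. For a family $\F$ of subsets of a finite set $W$ and for $S\subseteq W$, write $\F_{|S}=\{F\cap S:F\in\F\}$. The family \emph{shatters} $S$ if $\F_{|S}=2^S$.

\begin{lemma}[Bondy~\cite{Bon}]\label{lem:bondy}
Every non-empty family $\F\subseteq2^W$ satisfies $|\F_{|S}|=|\F|$ for some $S\subseteq W$ with $|S|\le|\F|-1$.
\end{lemma}

\begin{lemma}[Alon~\cite{Alo}, Frankl~\cite{Fra}]\label{lem:shift}
For every $\F\subseteq2^W$ there is a family $\F^*\subseteq2^W$, closed under taking subsets, such that $|\F^*|=|\F|$ and $|\F^*_{|S}|\le|\F_{|S}|$ for all $S\subseteq W$.
\end{lemma}

Every member of $\F^*$ is shattered by $\F$. In particular $\F$ shatters at least $|\F|$ sets, which is Pajor's form of the Sauer--Shelah lemma~\cite{Paj}.

Call a set of vertices \emph{twin-free} if it induces a twin-free graph. Every identifying code is a twin-free set. The next lemma is elementary; see~\cite{CHHL} for stronger results on deleting vertices from twin-free graphs.

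\begin{lemma}\label{lem:basic}
Let $X$ be a set of vertices of a graph $G\in\C$.
\begin{enumerate}
\item[(a)] If the vertices of $X$ have at least $j$ distinct traces on $X$, then $X$ has a twin-free subset of size $j$.
\item[(b)] If $X$ is twin-free and carries at least $n$ non-empty traces, then $\gc(n)\le|X|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Keep one vertex from each twin class of $G[X]$. Let $u,v,x\in X$. If $x$ lies in exactly one of $N[u]$ and $N[v]$, then by symmetry of adjacency so does every twin of $x$ in $G[X]$. Hence the kept vertices form a twin-free set, of size at least $j$. Now let $X'$ be any non-empty twin-free set. By Lemma~\ref{lem:bondy}, the traces of its $|X'|$ vertices remain distinct on $X'\setminus\{x\}$ for some $x\in X'$. So $X'\setminus\{x\}$ is twin-free, and we iterate.

(b) If $n\ge|X|$, add to $X$ another $n-|X|$ vertices whose traces on $X$ are non-empty and new. Then $X$ is an identifying code of the subgraph so induced. If $n<|X|$, then by (a) the set $X$ has a twin-free subset of size $n$, which is an identifying code of the graph it induces.
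\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\C$ be a hereditary class containing arbitrarily large twin-free graphs.
\begin{enumerate}
\item If $\C$ contains an extremal class, then $\gc(n)=\lceil\log(n+1)\rceil$ for every $n\ge1$.
\item If $\C$ contains no extremal class but contains all co-bipartite graphs, then
\[
\gc(n)=\log n+\log\log n+O(1).
\]
More precisely, there are an integer $T\ge1$ and positive reals $x_1,\dots,x_T$ such that, with
\[
f_\eta(n)=\min_{1\le t\le T}\left(\left\lceil\log\frac nt+\eta\right\rceil+\left\lceil\log\frac{\log n}{x_t}+\eta\right\rceil\right),
\]
we have $f_{-\eta}(n)\le\gc(n)\le f_\eta(n)$ for every $\eta>0$ and all sufficiently large $n$.
\item Otherwise $\C$ has finite VC-dimension $d$, and $\nu_\C(n)\le\gc(n)\le2\nu_\C(n)-1$. Moreover, either $\gc(n)=\Theta(n^{1/d})$, or $\gc(n)=\Omega(n^{1/d+\varepsilon})$ for some $\varepsilon>0$.
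\end{enumerate}
\end{theorem}

\begin{proof}
The first item is part of Theorem~\ref{thm:five}. In the second case, the same theorem shows that the sets that are both twin-free and shattered have bounded size, so Theorem~\ref{thm:middle} applies. In the third case, $\C$ misses a bipartite graph, a split graph and a co-bipartite graph. Its VC-dimension is therefore finite by~\cite[Section~3]{BLLPT}, and we conclude by Lemma~\ref{lem:complexity} and Theorem~\ref{thm:top}.
\end{proof}

A class defined by forbidden induced subgraphs contains an extremal class exactly when none of the forbidden graphs belongs to that extremal class. As an application, we treat the case of one forbidden graph. The \emph{fork} is the tree with edges $ua,ub,uv,vw$.

\begin{corollary}\label{cor:fork}
Let $\C$ be the class of graphs with no induced copy of $H$, where $H$ is not an induced subgraph of the path $P_4$. If $H$ is an induced subgraph of the fork, then $\gc(n)=\log n+\log\log n+O(1)$. Otherwise $\gc(n)=\lceil\log(n+1)\rceil$ for all $n$.
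\end{corollary}

\begin{proof}
The fork is bipartite and split. Removing its clique $\{v,w\}$ leaves $P_3$, an induced subgraph of each $J_\diamond(2)$. So the fork lies in all five extremal classes.

Conversely, let $H$ lie in all five. It is split and triangle-free, and has no independent set of size $4$. Hence it consists of a clique of size at most $2$ and an independent set of size at most $3$. By inspection, $H$ is an induced subgraph of the fork or $H=P_4+K_1$. Removing a clique from $P_4+K_1$ always leaves a vertex with two non-neighbours, so this graph is not in $\T_{\ne}$.

Finally, an induced subgraph of the fork that is not an induced subgraph of $P_4$ has three independent vertices, so it is not co-bipartite. The result follows from Theorem~\ref{thm:main}.
\end{proof}

In particular the second case of Theorem~\ref{thm:main} includes claw-free graphs, fork-free graphs and graphs of independence number at most $2$.

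\section{Classes attaining the counting bound}\label{sec:five}

Shattering alone does not produce optimal codes, because the vertices of a code have to be identified as well. The right notion is that of a set which is both shattered and twin-free.

\begin{theorem}\label{thm:five}
The graphs of $\C$ have arbitrarily large twin-free shattered sets if and only if $\C$ contains an extremal class. In this case $\gc(n)=\lceil\log(n+1)\rceil$ for every $n\ge1$.
\end{theorem}

We use the following result on unavoidable submatrices.

\begin{theorem}[Ding, Oporowski, Oxley, Vertigan~\cite{DOOV}; see also~\cite{BB}]\label{thm:matrix}
For every $m$, each $0/1$ matrix with sufficiently many distinct rows contains, after permuting rows and columns, an $m\times m$ submatrix whose entry $(i,j)$ is $1$ if and only if $i\diamond j$, for some $\diamond\in\{=,\ne,<\}$.
\end{theorem}

The next consequence is close to Lozin's description of the classes of unbounded neighbourhood diversity~\cite{Loz}.

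\begin{lemma}\label{lem:ramsey}
For every $h$, each sufficiently large twin-free graph contains an independent set of size $h$ or an induced copy of some $J_\diamond(h)$.
\end{lemma}

\begin{proof}
Suppose that there is no independent set of size $h$. By Ramsey's theorem there is a large clique $A$, and its vertices have distinct neighbourhoods outside $A$. Theorem~\ref{thm:matrix} gives $a_1,\dots,a_m\in A$ and $b_1,\dots,b_m\notin A$, with $m$ large, such that $a_ib_j$ is an edge if and only if $i\diamond j$. By Ramsey's theorem again, $h$ of the $b_j$ form a clique. Together with the $a_j$ of the same indices they induce $J_\diamond(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Independent sets are twin-free, and so is $J_\diamond(h)$ for $h\ge2$. Start from one of these graphs and add one vertex for each subset of it, adjacent to exactly that subset. Making the new vertices an independent set or a clique, we see that every extremal class has arbitrarily large twin-free shattered sets.

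Assume now that $\C$ has arbitrarily large twin-free shattered sets. By Lemma~\ref{lem:basic}(a) it has one of each size $k$. Such a set carries $2^k-1$ non-empty traces, so Lemma~\ref{lem:basic}(b) gives $\gc(n)=\lceil\log(n+1)\rceil$.

It remains to find an extremal class in $\C$. Fix $h\ge2$, let $R$ be the Ramsey number $R(h,h)$, and put $m=h4^R$. Cut $\{1,\dots,m\}$ into $h$ intervals of length $4^R$. Assign to each index $i$ a pair $(I_i,I'_i)$ of subsets of $\{1,\dots,R\}$ so that every pair occurs in every interval. By Lemma~\ref{lem:ramsey}, some $G\in\C$ has a shattered set $Z$ that either induces $J_\diamond(m)$ or is an independent set $\{a_1,\dots,a_m\}$. In the latter case, ignore the $b_i$ in what follows.

For $1\le r\le R$, choose a vertex $y_r$ whose trace on $Z$ is
\[
\{a_i:r\in I_i\}\cup\{b_i:r\in I'_i\}.
\]
These traces are distinct. Each has at least two elements, and contains neither all the $a_i$ nor all the $b_i$. So the $y_r$ are distinct vertices outside $Z$. Some $h$ of them form a set $Y$ that is a clique or an independent set.

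Now pick one index $i$ in each interval. The corresponding vertices of $Z$ induce $J_\diamond(h)$, or an independent set of size $h$. By the choice of the indices we can give them any prescribed neighbourhoods in $Y$. Hence $\C$ contains every graph obtained from this graph and $G[Y]$ by adding edges between the two.

The same types of $Z$ and $Y$ occur for infinitely many $h$. If $Z$ is independent, then $\C$ contains all bipartite graphs or all split graphs, according to the type of $Y$. If $Z$ induces $J_\diamond(m)$ and $Y$ is independent, then keeping only the $a_i$ shows that $\C$ contains all split graphs. If $Z$ induces $J_\diamond(m)$ and $Y$ is a clique, then $\C$ contains $\T_\diamond$.
\end{proof}

\section{The other classes of infinite VC-dimension}\label{sec:middle}

In this section we fix an integer $c\ge1$ and assume that no graph of $\C$ has a twin-free shattered set with more than $c$ vertices. By Lemma~\ref{lem:basic}(a), this implies the following.
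\begin{equation}\label{eq:star}
\text{The vertices of a shattered set have at most $c$ distinct traces on that set.}
\end{equation}

\begin{theorem}\label{thm:middle}
If moreover $\C$ contains all co-bipartite graphs, then $\gc$ is as described in the second item of Theorem~\ref{thm:main}.
\end{theorem}

We first give the basic construction.

\begin{lemma}\label{lem:cobip}
For every $j\ge2$, some co-bipartite graph has a twin-free set of size $j+\lceil\log j\rceil$ that carries at least $2^j$ non-empty traces.
\end{lemma}

\begin{proof}
Put $m=\lceil\log j\rceil$. Take two cliques $A$ and $W\cup Y$, with $|A|=j$, $|W|=m$ and $|Y|=2^j$. Give the vertices of $A$ distinct neighbourhoods in $W$, and give the vertices of $Y$ all possible neighbourhoods in $A$. Since $j>2^{m-1}$, no two vertices of $W$ have the same neighbourhood in $A$, and none is adjacent to all of $A$. So $A\cup W$ is twin-free, and the vertices of $Y$ have distinct non-empty traces on it.
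\end{proof}

With $j=\lceil\log n\rceil$, Lemma~\ref{lem:basic}(b) shows that every class containing the co-bipartite graphs satisfies
\begin{equation}\label{eq:upper}
\gc(n)\le\lceil\log n\rceil+\lceil\log\log n\rceil\qquad(n\ge3).
\end{equation}

The \emph{density} $\delta(X)$ of a set of vertices is the number of traces that it carries, the empty one included if it occurs, divided by $2^{|X|}$. Deleting a vertex from $X$ at most halves the number of traces. Hence $\delta(X')\ge\delta(X)$ whenever $X'\subseteq X$.

The next lemma is the core of the paper. Part (a) says that a twin-free set of size $k$ has density $O(1/k)$. Part (b) says that a large example can be scaled down with almost no loss, and this will give the formula. In the proof we find a small set $W$ that distinguishes the rest of the code from one another. We then show that $W$ cannot do this and also distinguish many other vertices, except on a bounded part $Q$.

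Let $q$ be the largest integer such that $2^q\le5(q+1)^{3c}$.

\begin{lemma}\label{lem:key}
Fix $0<\varepsilon<1$ and an integer $L\ge\max(q,2c+1)$, and let $k$ be sufficiently large. Let $X$ be a twin-free set of size $k$ in a graph $G\in\C$, with $\delta(X)\ge1/(4k)$. Then there are integers $s$ and $t$, with $1\le t\le2^q$, such that:
\begin{enumerate}
\item[(a)] $\delta(X)\le(1+\varepsilon)t2^{-s}$ and $k\le(1+\varepsilon)2^s$;
\item[(b)] for every integer $\ell$ with $q\le\ell\le L$, the graph $G$ has a twin-free set of size at least $(1-\varepsilon)k2^{\ell-s}$ and density at least $t2^{-\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\delta=\delta(X)$. Asymptotic notation refers to $k\to\infty$, with $c$ and $L$ fixed.

\medskip\noindent\emph{Find a small set that distinguishes the rest of $X$.}
Take a maximal collection $X_1,\dots,X_p$ of pairwise disjoint twin-free subsets of $X$ of size $c+1$. None of them is shattered, so
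\[
\frac1{4k}\le\delta\le\bigl(1-2^{-c-1}\bigr)^p
\]
and $p=O(\log k)$. Let $X_0=X\setminus(X_1\cup\dots\cup X_p)$. By maximality and Lemma~\ref{lem:basic}(a), the graph $G[X_0]$ has at most $c$ twin classes. Let $W$ consist of $X_1\cup\dots\cup X_p$ together with one vertex from each of these classes, and put $U=X\setminus W$. Then $|W|=O(\log k)$.

The vertices of $U$ have distinct traces on $W$. Indeed, two of them are distinguished by some $x\in X$. If $x\notin W$, they are also distinguished by the twin of $x$ in $G[X_0]$ that was put in $W$.

\medskip\noindent\emph{Discard the rare traces.}
Start with $A=U$. A \emph{cell} is a set of the form $\{a\in A:N[a]\cap S=F\}$, where $F\subseteq S\subseteq W$ and $|S|\le L$. While some non-empty cell has fewer than $\sqrt k$ vertices, delete it from $A$. There are $(\log k)^{O(1)}$ pairs $(S,F)$, and each causes at most one deletion. So at the end $|A|=(1-o(1))k$, and every non-empty cell has at least $\sqrt k$ vertices. Let $\A$ be the family of traces on $W$ of the vertices of $A$. Then $|\A|=|A|$.

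\medskip\noindent\emph{Extract a product structure.}
For $F\subseteq W$, let
\[
\F_F=\{N[v]\cap U: v\in V(G),\ N[v]\cap W=F\},
\]
so that $\sum_F|\F_F|=\delta2^k$. For $Z\subseteq U$, let $\Y(Z)$ be the family of those $F\subseteq W$ for which $\F_F$ shatters $Z$. Choose $Z\subseteq U$ uniformly at random. Each $\F_F$ shatters at least $|\F_F|$ sets, so the expectation of $|\Y(Z)|$ is at least $\delta2^{k-|U|}=\delta2^{|W|}$.

The probability that $Z$ misses some non-empty cell is at most $(\log k)^{O(1)}2^{-\sqrt k}=o(\delta)$, and we always have $|\Y(Z)|\le2^{|W|}$. We can therefore fix a set $Z$ that meets every non-empty cell and for which $\Y=\Y(Z)$ satisfies
\begin{equation}\label{eq:Y}
|\Y|\ge(1-o(1))\,\delta\,2^{|W|}.
\end{equation}
We record two properties.
\begin{itemize}
\item[(P1)] For all $F\in\Y$ and $B\subseteq Z$, some vertex of $G$ has trace $F$ on $W$ and trace $B$ on $Z$.
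\item[(P2)] If $S\subseteq W$ and $|S|\le L$, then every member of $\A_{|S}$ is the trace on $S$ of a vertex of $Z$.
\end{itemize}

\medskip\noindent\emph{Compare the two families.}
Let $\A^*$ and $\Y^*$ be given by Lemma~\ref{lem:shift}. Let $W_\A$ be the union of the members of $\A^*$, let $W_\Y$ be the union of the members of $\Y^*$, and put $Q=W_\A\cap W_\Y$. Both $\A^*$ and $\Y^*$ contain the empty set and all singletons of $Q$. Hence
\begin{equation}\label{eq:Q}
|\A_{|S}|\ge|S|+1\quad\text{and}\quad|\Y_{|S}|\ge|S|+1\qquad\text{for every }S\subseteq Q.
\end{equation}

\begin{claim}\label{cl:Y}
No member of $\Y^*$ has $c$ elements in $Q$.
\end{claim}

Otherwise there is $S\in\Y^*$ with $S\subseteq Q$ and $|S|=c$. Then $\Y$ shatters $S$, so $S\cup Z$ is shattered in $G$ by (P1). By \eqref{eq:Q} and (P2), the vertices of $Z$ have at least $c+1$ distinct traces on $S$. This contradicts \eqref{eq:star} and proves the claim.

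\begin{claim}\label{cl:A}
No member of $\A^*$ has $2c+1$ elements in $Q$.
\end{claim}

Otherwise there is $S\in\A^*$ with $S\subseteq Q$ and $|S|=2c+1$. Then $\A$ shatters $S$, so by (P2) every subset of $S$ is the trace of a vertex of $Z$. By \eqref{eq:Q} and Lemma~\ref{lem:bondy}, there are $F_0,\dots,F_c\in\Y$ and a set $S'\subseteq S$ of size $c$ such that the sets $F_i\cap S'$ are pairwise distinct. Write $S\setminus S'=\{w_0,\dots,w_c\}$. By (P1), there is a vertex $y_i$ with
\[
N[y_i]\cap W=F_i\qquad\text{and}\qquad N[y_i]\cap Z=N[w_i]\cap Z.
\]
For every $z\in Z$ we then have $y_i\in N[z]$ if and only if $w_i\in N[z]$. So the closed neighbourhoods of the vertices of $Z$ realise all $2^{2c+1}$ membership patterns on the list formed by $S'$ and $y_0,\dots,y_c$. The entries of this list are therefore distinct and form a shattered set. But $y_0,\dots,y_c$ have distinct traces on $S'$. This contradicts \eqref{eq:star} and proves the claim.

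\medskip
The sets $Q$, $W_\A\setminus Q$ and $W_\Y\setminus Q$ are pairwise disjoint. By Claims~\ref{cl:Y} and~\ref{cl:A},
\[
|\A|\,|\Y|=|\A^*|\,|\Y^*|\le(|Q|+1)^{2c}\,2^{|W_\A\setminus Q|}\cdot(|Q|+1)^{c}\,2^{|W_\Y\setminus Q|}\le(|Q|+1)^{3c}\,2^{|W|-|Q|}.
\]
On the other hand, \eqref{eq:Y} gives $|\A|\,|\Y|\ge(1-o(1))k\delta2^{|W|}\ge2^{|W|}/5$. It follows that $|Q|\le q$.

\medskip\noindent\emph{Conclude.}
Put $s=|W_\A|$ and $t=|\Y^*_{|Q}|$, so that $1\le t\le2^q$. The members of $\Y^*$ are contained in $Q\cup(W\setminus W_\A)$, whence $|\Y|\le t2^{|W|-s}$. Also $|A|=|\A^*|\le2^s$. Together with \eqref{eq:Y} and $|A|=(1-o(1))k$, these inequalities give (a). They also show that $s\ge L$ when $k$ is large.

Let $q\le\ell\le L$, and choose $S$ of size $\ell$ with $Q\subseteq S\subseteq W_\A$. We have
\[
|\A_{|S}|\ge|\A^*_{|S}|\ge|A|\,2^{\ell-s}\ge(1-\varepsilon)k2^{\ell-s}.
\]
By (P2) and Lemma~\ref{lem:basic}(a), the set $S\cup Z$ has a twin-free subset of size $|\A_{|S}|$. By (P1), the density of $S\cup Z$ is at least
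\[
|\Y_{|S}|\,2^{-\ell}\ge|\Y^*_{|S}|\,2^{-\ell}\ge t2^{-\ell}.
\]
The same bound holds for its subsets, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
Put $T=2^q$. For $1\le t\le T$ and $\ell\ge q$, let $\kappa(t,\ell)$ be the largest size of a twin-free set of density at least $t2^{-\ell}$ in a graph of $\C$. By Lemma~\ref{lem:key}(a), a twin-free set of size $k$ has density $O(1/k)$. So $\kappa(t,\ell)$ is finite, and is $O(2^\ell)$. For $\ell>q$, Lemma~\ref{lem:cobip} with $j=2^{\ell-q}$ gives $\kappa(t,\ell)\ge2^{\ell-q}$. Hence
\[
x_t=\liminf_{\ell\to\infty}\frac{\kappa(t,\ell)}{2^\ell}
\]
is a positive real. Fix $\eta>0$ and let $n$ be large.

\medskip\noindent\emph{Upper bound.}
Given $t$, put
\[
j=\lceil\log(n/t)+\eta\rceil,\qquad s=\lceil\log((\log n)/x_t)+\eta\rceil,\qquad k=j+s.
\]
Then $k=(1+o(1))\log n$, whereas $\kappa(t,s)\ge(1-o(1))x_t2^s\ge(1-o(1))2^\eta\log n$. So $k\le\kappa(t,s)$. By Lemma~\ref{lem:basic}(a), there is a twin-free set of size exactly $k$ and density at least $t2^{-s}$. It carries at least $t2^j\ge2^\eta n\ge n+1$ traces. By Lemma~\ref{lem:basic}(b), we get $\gc(n)\le k$. Minimising over $t$ gives $\gc(n)\le f_\eta(n)$.

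\medskip\noindent\emph{Lower bound.}
Choose $0<\varepsilon<1$ with $(1+\varepsilon)/(1-\varepsilon)\le2^\eta$. For each $t\le T$, fix $\ell_t\ge q$ with $\kappa(t,\ell_t)\le(1+\varepsilon)x_t2^{\ell_t}$. Let $L$ be the maximum of $2c+1$ and the $\ell_t$. These choices do not depend on $n$.

Let $X$ be an identifying code of size $k=\gc(n)$ in an $n$-vertex graph of $\C$. We have $k\ge\log n$, so \eqref{eq:upper} gives $2^k\le4n\log n\le4nk$. Thus $\delta(X)=n2^{-k}\ge1/(4k)$. Let $s$ and $t$ be given by Lemma~\ref{lem:key}. Part (a) yields $n\le2^\eta t2^{k-s}$, that is,
\[
k-s\ge\log(n/t)-\eta.
\]
Part (b), applied with $\ell=\ell_t$, yields
\[
(1-\varepsilon)k2^{\ell_t-s}\le\kappa(t,\ell_t)\le(1+\varepsilon)x_t2^{\ell_t}.
\]
Hence $\log n\le k\le2^\eta x_t2^s$, that is,
\[
s\ge\log((\log n)/x_t)-\eta.
\]
Since $k-s$ and $s$ are integers, we may round up both bounds. Adding them gives $k\ge f_{-\eta}(n)$.

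Finally, $f_{-1}(n)$ and $f_1(n)$ are both $\log n+\log\log n+O(1)$.
\end{proof}

For co-bipartite graphs the formula holds with $T=1$ and $x_1=1$, so \eqref{eq:upper} cannot be improved in general. Indeed, let a minimum code of size $k=\gc(n)$ have $s\le k/2$ vertices in one clique and $k-s$ in the other. The vertices of each clique are distinguished by the code vertices of the other one. Hence $n\le2^{k-s}+2^s$ and $k-s\le2^s$. By \eqref{eq:upper} we have $2^s=o(n)$, so $k-s\ge\log n-o(1)$ and $s\ge\log\log n-o(1)$.

The term $O(1)$ does depend on the class. Consider the graphs $G$ having a clique $Y$ such that $G-Y$ is a disjoint union of at most $r$ cliques. Let $Z$ be a twin-free shattered set in such a graph. If $Z\cap Y=\emptyset$, then $|Z|\le r$. Otherwise, the traces avoiding a fixed vertex of $Z\cap Y$ come from vertices outside $Y$, and these have at most $r+1$ traces on $Z\setminus Y$. Thus $|Z\cap Y|\le2^{|Z\setminus Y|}\le r+1$, and the class falls under Theorem~\ref{thm:middle}. Now repeat the construction of Lemma~\ref{lem:cobip}, replacing $A$ by $r$ disjoint cliques of size $2^m$ with no edges between them, each having all possible neighbourhoods in $W$. This gives twin-free sets of size $r2^m+m$ and density at least $2^{-m}$, so $x_1\ge r$.

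\section{Growth rates in finite VC-dimension}\label{sec:finite}

Here it is convenient to invert $\gc$. Let $\ord(k)$ be the largest order of a graph of $\C$ with an identifying code of size at most $k$. By Lemma~\ref{lem:basic}, we have $\ord(k)\ge k$, and $\gc(n)\le k$ if and only if $\ord(k)\ge n$. The first inequality below is the usual link with neighbourhood complexity. The second extends the argument given in~\cite{BLLPT} for shattered sets.

\begin{lemma}\label{lem:complexity}
For all $k\ge1$, we have $\ord(k)\le\pc(k)\le\ord(2k-1)$. Consequently $\nu_\C(n)\le\gc(n)\le2\nu_\C(n)-1$.
\end{lemma}

\begin{proof}
The first inequality holds by definition. Let $X$ be a set of at most $k$ vertices carrying $\pc(k)$ non-empty traces in $G\in\C$. We may assume that $G$ is twin-free: deleting one of two twins, and replacing it by the other in $X$ if necessary, does not change this number.

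Start with $X'=X$. While $G[X']$ has twins $u,v$, add to $X'$ a vertex $w$ lying in exactly one of $N[u]$ and $N[v]$. The closed neighbourhood of each earlier vertex of $X'$ contains both or neither of $u,v$. So $w$ forms a new twin class, and the class of $u$ and $v$ splits. Hence $|X'|$ minus the number of twin classes of $G[X']$ decreases at each step. After at most $k-1$ steps the set $X'$ is twin-free, and Lemma~\ref{lem:basic}(b) applies.
\end{proof}

The next gap follows from a theorem of Erd\H os~\cite{Erd}. It states that for all $d\ge2$ and $h$ there is $\varepsilon>0$ such that, for large $k$, every $d$-uniform hypergraph with at most $k$ vertices and at least $k^{d-\varepsilon}$ edges contains a complete $d$-partite hypergraph with parts of size $h$.

\begin{theorem}\label{thm:top}
If $\C$ has VC-dimension at most $d$, where $d\ge1$, then either $\ord(k)=\Theta(k^d)$, or $\ord(k)=O(k^{d-\varepsilon})$ for some $\varepsilon>0$.
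\end{theorem}

\begin{proof}
Let $\F$ be the family of traces on a set of at most $k$ vertices. The members of $\F^*$ are shattered, so they have at most $d$ elements. Thus $\pc(k)=O(k^d)$. Since $\ord(k)\ge k$, this settles the case $d=1$.

Let $d\ge2$, and suppose that $\pc(k)$ is not $O(k^{d-\varepsilon})$ for any $\varepsilon>0$. Only $O(k^{d-1})$ members of $\F^*$ have fewer than $d$ elements. By the theorem of Erd\H os, for every $h$ some such $\F^*$ contains a complete $d$-partite hypergraph with parts of size $h$. By Lemma~\ref{lem:shift}, the union of the parts carries at least $h^d$ non-empty traces. So $\pc(dh)\ge h^d$ for all $h$, and we conclude by Lemma~\ref{lem:complexity}.
\end{proof}

We now show that there is no other gap. Call a non-decreasing function $\varphi:\mathbb N\to[1,\infty)$ \emph{regular of index $\alpha$} if $\varphi(2k)/\varphi(k)\to2^\alpha$, where $\alpha$ is a real number. Examples are $k^\alpha$, $k\log\log k$ and $k^2/\log k$, suitably defined for small $k$. For each $\theta>0$, repeated doubling shows that
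\begin{equation}\label{eq:regular}
\varphi(k)=\Omega(k^{\alpha-\theta})\qquad\text{and}\qquad\frac{\varphi(m)}{\varphi(s)}=O\bigl((m/s)^{\alpha+\theta}\bigr)\quad\text{uniformly for }m\ge s\ge1.
\end{equation}

\begin{theorem}\label{thm:spectrum}
Let $d\ge1$, and let $\varphi$ be unbounded and regular of index $\alpha$. There is a hereditary class $\C$ of VC-dimension at most $d$ with $\ord(k)=\Theta(\varphi(k))$ if and only if either $\varphi(k)=\Theta(k^d)$, or $\varphi(k)=\Omega(k)$ and $\alpha<d$.
\end{theorem}

In particular, for every real $0<\lambda\le1$ there is a hereditary class with $\gc(n)=\Theta(n^\lambda)$. As in~\cite{BG}, the construction is random. To reach functions just below an integer power, such as $k^2/\log k$, we sample cliques from the graphs given by the next theorem.

\begin{theorem}[Alon, Shikhelman~\cite{AS}]\label{thm:AS}
Fix $D\ge2$, $r\ge2D-2$ and $r'\ge\max(r,(r-1)!+1)$. The maximum number of cliques of size $D$ in an $m$-vertex graph with no $K_{r,r'}$ subgraph is $\Theta\bigl(m^{D-\binom D2/r}\bigr)$.
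\end{theorem}

\begin{lemma}\label{lem:random}
Let $\varphi(k)=\Omega(k)$ be regular of index $\alpha$, and put $D=\lfloor\alpha\rfloor+1$. For all large $m$ there is a family $\mathcal H$ of $\Omega(\varphi(m))$ subsets of size $D$ of $[m]=\{1,\dots,m\}$ such that $|\mathcal H_{|S}|=O(\varphi(|S|))$ for all non-empty $S\subseteq[m]$. The implied constants depend only on $\varphi$.
\end{lemma}

\begin{proof}
Note that $\alpha\ge1$, so $D\ge2$. Fix $r\ge2D$ so large that $\beta=D-\binom D2/r>\alpha$, and put $\theta=(\beta-\alpha)/2$. Let $\Gamma$ be a graph on $[m]$ with no $K_{r,r!}$ subgraph and with $\Theta(m^\beta)$ cliques of size $D$. Form $\mathcal H$ by keeping each of these cliques independently with probability $\varphi(m)/m^\beta$, which is less than $1$ for large $m$. By Chebyshev's inequality, $|\mathcal H|=\Omega(\varphi(m))$ with probability tending to $1$.

Let $S\subseteq[m]$ have size $s\ge1$. By Theorem~\ref{thm:AS}, the graph $\Gamma[S]$ has $O(s^\beta)$ cliques of size $D$. By \eqref{eq:regular}, the expected number $\mu$ of members of $\mathcal H$ inside $S$ is at most $C_1\varphi(s)(s/m)^\theta$, for a constant $C_1$. Choose $C_2\ge16eC_1$ so large that $u=\lceil C_2\varphi(s)\rceil$ is at least $\max(s,s/\theta)$ for every $s$. The probability that $S$ contains at least $u$ members of $\mathcal H$ is at most
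\[
\left(\frac{e\mu}u\right)^u\le\left(\frac{(s/m)^\theta}{16}\right)^u\le\left(\frac s{16m}\right)^s.
\]
There are at most $(em/s)^s$ sets of size $s$, and $\sum_{s\ge1}(e/16)^s<1/4$. So we can fix a family $\mathcal H$ of size $\Omega(\varphi(m))$ such that every non-empty $S$ contains $O(\varphi(|S|))$ of its members.

The other members of $\mathcal H_{|S}$ are cliques of $\Gamma[S]$ with fewer than $D$ vertices. If $D=2$, there are at most $s+1=O(\varphi(s))$ of them. If $D\ge3$, then $\Gamma[S]$ has $O(s^{2-1/r})$ edges by the K\H ov\'ari--S\'os--Tur\'an theorem~\cite{KST}, so there are $O(s^{D-1-1/r})$ of them. As $\alpha\ge D-1$, this is $O(\varphi(s))$ by \eqref{eq:regular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
The condition is necessary by Theorem~\ref{thm:top}, by \eqref{eq:regular} and by the bound $\ord(k)\ge k$. For $d=1$ it says that $\varphi(k)=\Theta(k)$, and the edgeless graphs form a suitable class.

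Let $d\ge2$. If $\varphi(k)=\Theta(k^d)$, put $D=d$ and let $\mathcal H_m$ consist of all subsets of $[m]$ of size $d$. Otherwise let $D$ and $\mathcal H_m$ be given by Lemma~\ref{lem:random}. In both cases $2\le D\le d$, and $\mathcal H_m$ has the two properties stated in that lemma. Let $G_m$ be the incidence graph of $\mathcal H_m$, with parts $[m]$ and $\mathcal H_m$. Let $\C$ consist of the induced subgraphs of the $G_m$, for $m$ large.

The set $[m]$ is an identifying code of $G_m$, so $\ord(m)=\Omega(\varphi(m))$. Conversely, let $X$ be a set of at most $k$ vertices of $G_m$. The vertices of $X$ give at most $k$ traces on $X$. At most $Dk$ vertices of $[m]\setminus X$ have a non-empty trace. The vertices of $\mathcal H_m\setminus X$ have their traces in $(\mathcal H_m)_{|X\cap[m]}$, which has size $O(\varphi(k))$. Hence $\ord(k)\le\pc(k)=O(\varphi(k))$.

Finally, suppose that $G_m$ has a shattered set $Z$ of size $D+1$. Since $Z$ lies in a closed neighbourhood, it contains a vertex $F\in\mathcal H_m$. Shattering requires $F$ to lie in at least $2^D$ closed neighbourhoods, but it lies in only $D+1<2^D$. So the VC-dimension of $\C$ is at most $D$.
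\end{proof}

Regularity cannot be weakened to $\varphi(2k)=O(\varphi(k))$, even if every finite VC-dimension is allowed. Suppose that $\pc(k)\le ak$ for some $k\ge2$ and $a\ge1$. Let $\F$ be the family of traces on a set of at most $K=k^2/(4a)$ vertices, and consider the graph formed by the two-element members of $\F^*$. Any $k$ of its vertices span at most $ak$ edges. By averaging, each subgraph on $m\ge k$ vertices has average degree at most $4am/k\le k$. We can therefore order the vertices so that each has at most $k$ later neighbours. Counting the non-empty members of $\F^*$ by their first element gives
\[
\pc(\lfloor K\rfloor)\le K(ak+1)\le k^3.
\]
Now put $k_1=2$ and $k_{i+1}=k_i^5$. Define $\varphi(k)=k_i(k/k_i)^4$ for $k_i\le k\le k_i^2$, and $\varphi(k)=k_i^5$ for $k_i^2\le k\le k_{i+1}$. This function is non-decreasing, with $\varphi(k)\ge k$ and $\varphi(2k)\le16\varphi(k)$. If $\ord=\Theta(\varphi)$, then $\pc=\Theta(\varphi)$ by Lemma~\ref{lem:complexity}, which contradicts the last inequality at $k=k_i$ for large $i$. We leave open the description of all the irregular functions that occur.

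\end{document}
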